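\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{APN power functions and optimal power permutations over towers of quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We study power functions $x^d$ over $\F_{2^n}$, $n=2^jm$, with no restriction on the size or the binary weight of $d$. We prove that an APN power function whose restriction to $\F_{2^m}$ is $x^{2^k+1}$, where $m\ge22$ and $3\le k\le m/2-3$, is itself a Gold function. Hence Dobbertin's conjecture holds on entire residue classes of exponents in infinitely many dimensions. For instance, when $n\ge8$ is a power of two, every APN exponent $d\equiv9\pmod{255}$ is a Gold exponent. We also prove that the inverse function is the only power permutation with the best possible differential spectrum whenever $n$ is even and its odd part $m$ satisfies $2(m-2)^2\le n$. This includes all powers of two.
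}
\end{quote}

\section{Introduction}

Write $\F_{2^n}$ for the field of order $2^n$. Power functions over $\F_{2^n}$ are a standard source of S-boxes for block ciphers, the best known example being the inverse function $x^{2^n-2}$ of the AES. Following Nyberg \cite{N}, their strength against the differential attack \cite{BS} is measured as follows.

\begin{definition}
For the function $x^d$ over $\F_{2^n}$ and $b\in\F_{2^n}$, let
$$\delta(b)=\#\{x\in\F_{2^n}:(x+1)^d+x^d=b\}.$$
The multiset of these numbers is the differential spectrum of $x^d$. The function is almost perfect nonlinear (APN) if $\delta(b)\le2$ for all $b$.
\end{definition}

Two exponents are \emph{conjugate} if they differ by a factor $2^i$ modulo $2^n-1$, and we identify the corresponding functions. When $n$ is even, a power permutation is additive on $\F_4$, so $\delta(1)\ge4$ and it cannot be APN. The closest it can come is the following.

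\begin{definition}
Let $n$ be even. A power permutation of $\F_{2^n}$ is optimal if $\delta(1)=4$ and $\delta(b)\le2$ for all $b\ne1$.
\end{definition}

These are the differentially $4$-uniform, locally-APN power permutations in the sense of Blondeau, Canteaut and Charpin \cite{BCC}. The inverse function is one of them.

Many individual exponents have been analysed. For example, Tu, Zeng, Jiang and Tang \cite{TZJT} used the unit circle of a quadratic extension to determine the $c$-differential spectrum, for certain $c$, of a power permutation in dimension divisible by four. The underlying question is whether the short lists of good exponents are complete. Dobbertin \cite{D} conjectured that the six known families contain all APN power functions. A computer search by Edel confirmed this for $n\le34$ and for even $n\le42$, see \cite{BCCDK,C}. Hernando and McGuire \cite{HM} classified the fixed exponents that are APN over infinitely many fields. The exponents $2^t-1$ were settled by G\"olo\u{g}lu \cite{G} and by Cheng and Hu \cite{CH}. For arbitrary exponents some necessary conditions are known \cite{CP,HMSY}. In characteristic $p>5$, Beierle and Beyne \cite{BB} classified the planar monomials in degree a power of two by induction through quadratic extensions. Their proof uses the divisibility of Walsh coefficients, which is not available for general APN functions.

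In this paper, we carry out such an induction in characteristic two. Theorem \ref{thm1} states that, apart from a few values of $k$, the Gold function $x^{2^k+1}$ on $\F_{2^m}$ extends to no APN power function on $\F_{2^{2^jm}}$ other than Gold functions. Theorem \ref{thm2} states that its compositional inverse extends to no APN power function on $\F_{2^{2m}}$. We know of no earlier proof of Dobbertin's conjecture, in infinitely many dimensions, for a whole residue class that contains APN exponents. Theorem \ref{thm3} shows that the inverse function is the only optimal power permutation for $n=2^j$, for $n=3\cdot2^j$, and for all but finitely many $n$ with any given odd part. We do not prove Dobbertin's conjecture in full in any new dimension, mainly because the extensions of Kasami functions remain open.

We start from a counting observation of Hou, Mullen, Sellers and Yucas \cite{HMSY}, which in our situation gives a trace identity on the unit circle. The main new step is to multiply this identity by suitable factors and compare the numbers of monomials on its two sides. This forces an arbitrary exponent into the range of the Weil bound.

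\section{Preliminaries}

Let $q=2^m$ with $m\ge2$, let $\Tr$ be the absolute trace of $\F_q$, and let $\mu_N$ be the group of $N$th roots of unity. Thus $\mu_{q-1}=\F_q^*$, and $\mu_{q+1}$ is the \emph{unit circle} of $\F_{q^2}$. For an integer $s$, let $\wt_m(s)$ be the binary weight of the least nonnegative residue of $s$ modulo $2^m-1$. We write $s'\preceq s$ if each binary digit of $s'$ is at most the corresponding digit of $s$.

For $u\in\mu_{q\pm1}$ put
$$X=u+u^{-1},\qquad D_e=u^e+u^{-e}.$$
Both lie in $\F_q$. For every integer $s$, we give the function $X^s$ the value $0$ at $u=1$. For $s\ge1$ we have
\begin{equation}\label{expand}
X^s=\sum_{s'\preceq s}u^{s-2s'}.
\end{equation}
It is well known that $X$ maps $\mu_{q+1}\setminus\{1\}$ two-to-one onto $\{x\in\F_q^*:\Tr(1/x)=1\}$.

For $e\ge1$ we have $D_e=D_e(X)$, where $D_e(x)\in\F_2[x]$ is the Dickson polynomial of degree $e$. All its exponents have the parity of $e$, and its lowest term is $x^{2^v}$, where $2^v$ is the largest power of two dividing $e$. Moreover $D_{2e}=D_e^2$ and $xD_e=D_{e+1}+D_{e-1}$.

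Let $L=\{z\in\F_{q^2}:z+z^q=1\}$. The map $u\mapsto z=u/X$ is a bijection from $\mu_{q+1}\setminus\{1\}$ to $L$, and from $\mu_{q-1}\setminus\{1\}$ to $\F_q\setminus\F_2$. In both cases $z+1=u^{-1}/X$, so that
\begin{equation}\label{param}
(z+1)^d+z^d=D_dX^{-d}\in\F_q.
\end{equation}

\begin{lem}\label{cover}{\rm\cite{HMSY}}
If $x^d$ is APN over $\F_{q^2}$, then $D_dX^{-d}$ maps $\mu_{q+1}\setminus\{1\}$ two-to-one onto $\F_q\setminus\Delta$, where $\Delta=\{(x+1)^d+x^d:x\in\F_q\}$.
\end{lem}
\begin{proof}
By \eqref{param}, the $2q$ points of $\F_q\cup L$ are sent into $\F_q$. Hence each element of $\F_q$ has exactly one pair $\{z,z+1\}$ of preimages, and this pair lies either in $\F_q$ or in $L$.
\end{proof}

We use the Weil bound in the following form.

\begin{lem}\label{weil}{\rm\cite{MM}}
Let $f\in\F_q[x,x^{-1}]$ be nonzero, with all exponents odd and contained in $[-A,B]$, where $A,B\ge0$. Then
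$$\Big|\sum_{x\in\F_q^*}(-1)^{\Tr(f(x))}\Big|\le(A+B)\sqrt q.$$
\end{lem}

Every function $f:\mu_{q+1}\to\F_{q^2}$ is given by a unique polynomial in $u$ modulo $u^{q+1}-1$. Let $\|f\|$ be the number of its nonzero terms. Clearly
$$\|f+g\|\le\|f\|+\|g\|,\qquad\|D_ef\|\le2\|f\|,\qquad\|f^2\|=\|f\|.$$
For a residue $a$ modulo $q+1$, let $\langle a\rangle$ be the integer in $[0,q/2]$ congruent to $\pm a$.

\begin{lem}\label{length}
For all integers $s$, $e$ and $l\ge0$,

{\rm (1)} $\|X^{-s}\|=q\,2^{-\wt_m(s)}$;

{\rm (2)} $\|D_eX^{-2^l}\|=2\langle2^{-l-1}e\rangle$.
\end{lem}
\begin{proof}
(1) The representative of $-s$ modulo $q-1$ in $[1,q-1]$ has weight $m-\wt_m(s)$. For this representative the exponents in \eqref{expand} are distinct modulo $q+1$.

(2) Let $a=\langle2^{-l-1}e\rangle$. Then $D_eX^{-2^l}$ is the $2^l$th power of
$$D_{2a}X^{-1}=u^{2a-1}+u^{2a-3}+\cdots+u^{1-2a}.$$
This equality also holds at $u=1$, and the $2a$ exponents are distinct modulo $q+1$.
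\end{proof}

\section{The APN power functions extending a Gold function}

Throughout this section $3\le k\le m/2-3$ and $\sigma=2^k$. In Propositions \ref{prop1}--\ref{prop3} we also assume $m\ge22$. For $1\le i<m$, let $Z_i$ be the least nonnegative residue of $(\sigma+1)(2^i-1)$ modulo $q-1$. Its binary digits can be read off from $2^{i+k}+2^i-2^k-1$:
\begin{equation}\label{digits}
\begin{array}{lll}
\hline
i&\text{positions of the ones}&\wt_m(Z_i)\\
\hline
1\le i\le k&[0,i)\cup[k,k+i)&2i\\
k<i<m-k&[0,k)\cup(k,i)\cup\{i+k\}&i\\
i=m-k+t,\ 0\le t<k\quad&[0,t)\cup[k,i)&m-2k+2t\\
\hline
\end{array}
\end{equation}
For $0\le l<m$ define
$$S_l=2^{-\wt_m(2^l-\sigma-1)}+\sum_{i=1}^{m-1}2^{1-\wt_m(2^l+Z_i)}.$$
Four propositions lead to the main theorem.

\begin{prop}\label{prop1}
Let $l_0=\max\{k+3,\lfloor(m-1)/2\rfloor\}$.

{\rm (1)} $S_l<2/3$ for $l_0\le l<m$.

{\rm (2)} If $m=2k+6$, then $S_{k+3}<0.61$, $S_{k+2}<0.91$, and $S_l<1/2$ for $k-3\le l<k$.
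\end{prop}
\begin{proof}
These bounds follow from \eqref{digits} by summing geometric series. The details are in Appendix A.
\end{proof}

\begin{prop}\label{prop2}
Let $0\le e\le q/2$, and suppose that $\Tr(D_eX^{-\sigma-1})$ is constant on $\mu_{q+1}\setminus\{1\}$. Then $e\le\sqrt q/2$.
\end{prop}
\begin{proof}
Let $c\in\F_2$ be the constant. Writing out the trace and multiplying by $X^{\sigma+1-2^l}$ gives
$$D_eX^{-2^l}=cX^{-(2^l-\sigma-1)}+\sum_{i=1}^{m-1}D_{2^ie}\,X^{-(2^l+Z_i)}$$
on all of $\mu_{q+1}$. Put $a_l=\langle2^{-l-1}e\rangle$. Counting terms with Lemma \ref{length}, we obtain
\begin{equation}\label{key}
2a_l\le qS_l\qquad(0\le l<m).
\end{equation}
Since $2^m\equiv-1\pmod{q+1}$, we have $a_{m-1}=e$. Also $a_{l-1}=\langle2a_l\rangle$ equals $2a_l$ or $q+1-2a_l$. Therefore
\begin{equation}\label{double}
a_l<q/3\ \text{ and }\ a_{l-1}<q/3\quad\Longrightarrow\quad a_{l-1}=2a_l.
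\end{equation}
By \eqref{key} and Proposition \ref{prop1}(1), we have $a_l<q/3$ for $l_0\le l<m$. Hence
$$2^{m-1-l_0}e=a_{l_0}<q/3.$$

Case (i): $m\ge2k+7$. Then $l_0\le(m-1)/2$, so $e<\frac23\sqrt{q/2}<\sqrt q/2$.

Case (ii): $m=2k+6$. Now $l_0=k+3$, and we use Proposition \ref{prop1}(2). By \eqref{key} and \eqref{double},
$$4a_{k-1}=a_{k-3}<q/4.$$
Put $\xi=a_{k+3}/(q+1)$, so that $\xi<0.305$. Suppose $\xi>1/4$. Then $a_{k+2}=(1-2\xi)(q+1)<0.455q$, which gives $\xi>0.272$. Thus $4.35<16\xi<4.88$, and
$$a_{k-1}=\langle16a_{k+3}\rangle>0.12(q+1),$$
contradicting $a_{k-1}<q/16$. So the integer $a_{k+3}=2^{m-k-4}e$ is at most $q/4$, that is, $e\le2^{k+2}=\sqrt q/2$.
\end{proof}

\begin{prop}\label{prop3}
Under the hypotheses of Proposition \ref{prop2},
$$e\in\{0,\,1,\,\sigma-1,\,\sigma,\,\sigma+1\}.$$
\end{prop}
\begin{proof}
Assume $e\ge2$ and let $f(x)=D_e(x)/x^{\sigma+1}\in\F_2[x,x^{-1}]$. Its exponents lie in $[-\sigma,e-\sigma-1]$. We claim that $f$ has the following property.
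\begin{quote}
(P) For every odd integer $\nu\ne-1$, an even number of the monomials $x^{\nu},x^{2\nu},x^{4\nu},\dots$ occur.
\end{quote}
As $\Tr(f(x))$ is constant on the $q/2$ elements with $\Tr(1/x)=1$,
$$\sum_{x\in\F_q^*}(-1)^{\Tr(f(x))}-\sum_{x\in\F_q^*}(-1)^{\Tr(f(x)+1/x)}=\pm q.$$
Replacing each $x^{2^i\nu}$ by $x^\nu$ and dropping the constant term does not change the absolute values of these sums. If (P) fails, both resulting Laurent polynomials are nonzero. Lemma \ref{weil} and Proposition \ref{prop2} then bound each sum by $\max\{\sigma,e-1\}\sqrt q<q/2$. This is impossible, so (P) holds.

Case (i): $e$ is even. All exponents of $f$ are odd, so (P) gives $f=1/x$ and $e=\sigma$.

Case (ii): $e$ is odd. Let $a$ be the even one and $a'$ the odd one of the positive integers $(e\pm1)/2$. From $xD_e=(D_a+D_{a'})^2$ we get $f=g^2$, where
$$g=\frac{D_a(x)+D_{a'}(x)}{x^{\sigma/2+1}}.$$
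Then $g$ also has property (P). Its exponents lie in $[-\sigma/2,\,a-\sigma/2]$, and its terms of odd exponent are exactly those of $D_a(x)/x^{\sigma/2+1}$.

Let $2^v$ be the largest power of two dividing $a$. If $2^v\le\sigma/4$, then $g$ has the odd exponent $\nu=2^v-\sigma/2-1\le-3$, and $2\nu<-\sigma/2$. This contradicts (P), so $\sigma/2$ divides $a$. If $a\ge\sigma$, then $g$ has the odd exponent $\nu=a-\sigma/2-1\ge3$, and $2\nu>a-\sigma/2$. This again contradicts (P). Hence $a=\sigma/2$ and $e=\sigma\pm1$.
\end{proof}

\begin{prop}\label{prop4}
For $1\le t<m$, the function $F(x)=x^{1+2^t(q+1)}$ is not APN over $\F_{q^2}$.
\end{prop}
\begin{proof}
Put $\rho=2^t$ and $\tau=x+x^q$. For $\lambda\in\F_q$ we have $F(x+\lambda)=(x+\lambda)(x^{q+1}+\tau\lambda+\lambda^2)^\rho$, and hence
$$F(x)+F(x+1)+F(x+\lambda)+F(x+\lambda+1)=\tau^\rho(\lambda^\rho+\lambda)+\lambda^{2\rho}+\lambda.$$
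Choose $\lambda$ with $\lambda^\rho\ne\lambda$, so that $\lambda\notin\F_2$. Since $\tau^\rho$ takes every value in $\F_q$, the right-hand side vanishes for some $x$.
\end{proof}

\begin{thm}\label{thm1}
Let $m\ge22$, $3\le k\le m/2-3$ and $n=2^jm$ with $j\ge1$. If $x^d$ is APN over $\F_{2^n}$ and
$$d\equiv2^k+1\pmod{2^m-1},$$
then $x^d$ is a Gold function. More precisely, $d$ is conjugate modulo $2^n-1$ to $2^{k'}+1$ for some $k'$ with $3\le k'\le n/2-3$.
\end{thm}
\begin{proof}
An APN power function is APN on every subfield, and the conclusion reproduces the hypothesis with $(n,k')$ in place of $(m,k)$. By induction it suffices to treat $j=1$.

Since $x^{\sigma+1}$ is APN over $\F_q$, we have $\gcd(k,m)=1$. So the set in Lemma \ref{cover} is
$$\Delta=\{x^\sigma+x+1:x\in\F_q\}=\{y\in\F_q:\Tr(y)=\Tr(1)\}.$$
After replacing $d$ by $qd$ if necessary, we have $d\equiv e\pmod{q+1}$ with $0\le e\le q/2$. Lemma \ref{cover} shows that $e\ne0$ and that
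$$\Tr(D_eX^{-\sigma-1})=\Tr(1)+1\qquad\text{on }\mu_{q+1}\setminus\{1\}.$$
By Proposition \ref{prop3}, $e\in\{1,\sigma-1,\sigma,\sigma+1\}$. The residues of $d$ modulo $q-1$ and $q+1$ determine it modulo $q^2-1$:
$$
\begin{array}{ll}
\hline
e&d\\
\hline
1&1+2^{k-1}(q+1)\\
\sigma&\sigma\big(1+2^{m-k-1}(q+1)\big)\\
\sigma-1\quad&\sigma(2^{m-k}+1)\\
\sigma+1&2^k+1\\
\hline
\end{array}
$$
Proposition \ref{prop4} excludes the first two rows. The last two give $k'=m-k$ and $k'=k$, and both lie in $[3,m-3]$.
\end{proof}

Some condition on $k$ is necessary. For even $m$, the Kasami exponent $2^{2(m+1)}-2^{m+1}+1$ is APN over $\F_{q^2}$ and is congruent to $3$ modulo $q-1$.

Table \ref{tab1} lists the known APN exponents up to conjugacy and inversion. When $n$ is a power of two, Dobbertin's conjecture says that only the first two rows occur.

\begin{table}[!htb]
\caption{The known APN exponents over $\F_{2^n}$, see \cite{C}}
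\label{tab1}
\centering
\begin{tabular}{lll}
\hline
Family & $d$ & Condition\\
\hline
Gold & $2^k+1$ & $\gcd(k,n)=1$\\
Kasami & $2^{2k}-2^k+1$ & $\gcd(k,n)=1$\\
Welch & $2^t+3$ & $n=2t+1$\\
Niho & $2^t+2^{t/2}-1$ & $n=2t+1$, $t$ even\\
 & $2^t+2^{(3t+1)/2}-1$ & $n=2t+1$, $t$ odd\\
Inverse & $2^n-2$ & $n$ odd\\
Dobbertin & $2^{4t}+2^{3t}+2^{2t}+2^t-1$ & $n=5t$\\
\hline
\end{tabular}
\end{table}

By Edel's search, the APN exponents over $\F_{2^{32}}$ form fifteen conjugacy classes: eight Gold classes and seven further Kasami classes. Theorem \ref{thm1} applies to six of them, namely $2^k+1$ for $k=3,5,\dots,13$. So for every power of two $n\ge64$, the conjecture holds on two fifths of the residue classes that the subfield $\F_{2^{32}}$ does not already exclude. This count and the next corollary are the only places where we use a computer result.

\begin{cor}
Let $n\ge8$ be a power of two. If $x^d$ is APN over $\F_{2^n}$ and $d\equiv9\pmod{255}$, then $x^d$ is a Gold function.
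\end{cor}
\begin{proof}
Let $m=\min\{n,32\}$. On $\F_{2^m}$ the function is a Gold or Kasami function. Every APN Kasami exponent is conjugate to $3$ or $57$ modulo $255$, and $9$ is not. So $d$ is conjugate modulo $2^m-1$ to $2^k+1$ with $k<m/2$ and $k\equiv\pm3\pmod8$. If $n>32$, then $k\in\{3,5,11,13\}$ and Theorem \ref{thm1} applies.
\end{proof}

For odd $m$, an APN exponent could also reduce to the inverse of a Gold exponent. The same method rules this out.

\begin{thm}\label{thm2}
Let $3\le k\le m/2-3$ and $d(2^k+1)\equiv1\pmod{2^m-1}$. Then $x^d$ is not APN over $\F_{2^n}$ for any multiple $n$ of $2m$.
\end{thm}
\begin{proof}
Otherwise $x^d$ is APN over $\F_{q^2}$. Then $x^{\sigma+1}$ is an APN permutation of $\F_q$, so $m$ is odd and $\gcd(k,m)=1$. An element $y$ lies in $\Delta$ if and only if $(v+y)^{\sigma+1}+v^{\sigma+1}=1$ for some $v\in\F_q$. Hence
$$\Delta=\{y\in\F_q^*:\Tr(y^{-\sigma-1})=1\}.$$
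By Lemma \ref{cover}, $D_d$ has exactly two zeros on $\mu_{q+1}\setminus\{1\}$, so $\gcd(d,q+1)=3$.

For an integer $s$, let $Y^s$ be the function obtained from $X^s$ by substituting $u^d$ for $u$. Thus $Y^s=D_d^s$ where $D_d\ne0$, $Y^s=0$ elsewhere, and $\|Y^s\|\le\|X^s\|$. Lemma \ref{cover} gives $\Tr(XY^{-\sigma-1})=0$ on $\mu_{q+1}$. Take $s=3\cdot2^{m-3}$ and multiply by $Y^{\sigma+1-s}$ to obtain
\begin{equation}\label{invgold}
XY^{-s}=\sum_{i=1}^{m-1}D_{2^i}\,Y^{-(s+Z_i)}.
\end{equation}
By \eqref{expand}, $X^{-2s}=X^{q/4-1}$ is the sum of the terms $u^{q/4-1-2s'}$ with $0\le s'<q/4$. Since $q/4<(q+1)/3$, these terms stay distinct when $u$ is replaced by $u^d$. So $\|Y^{-s}\|=q/4$. All exponents of $Y^{-s}$ are multiples of $3$, and $3\mid q+1$. Hence $uY^{-s}$ and $u^{-1}Y^{-s}$ have no common term, and $\|XY^{-s}\|=q/2$. Now \eqref{invgold} and Lemma \ref{length} give
\begin{equation}\label{one}
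1\le\sum_{i=1}^{m-1}2^{2-\wt_m(s+Z_i)}.
\end{equation}

By \eqref{digits}, $\wt_m(s+Z_i)=\wt_m(Z_i)+2$ unless $i$ is one of $m-k-3$, $m-k-2$, $m-2$, $m-1$. In these four cases the three top digits of $Z_i$ represent $1,2,1,3$ respectively. Adding $3$ does not lower the weight of these numbers, so $\wt_m(s+Z_i)\ge\wt_m(Z_i)\ge m-k-3\ge6$. The sum in \eqref{one} is therefore at most
$$\frac13+2^{-k}+\frac43\,2^{-(m-2k)}+4\cdot2^{-4}\le\frac13+\frac18+\frac1{48}+\frac14<1,$$
a contradiction.
\end{proof}

\section{The optimal power permutations}

For optimal permutations the count in Lemma \ref{cover} is still exact, but the value $0$ is missed and the value $1$ is taken four times. The first power sum detects this change. Power sums of the values \eqref{param} were used by Hou and Ly \cite{HL} in their study of reversed Dickson polynomials.

\begin{prop}\label{prop5}
Let $m\ge2$. If $x^d$ is an optimal permutation of $\F_{q^2}$, then
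$$\wt_{2m}(-d)=\wt_m(-d).$$
\end{prop}
\begin{proof}
Let $s\equiv-d\pmod{q-1}$ with $1\le s\le q-2$. For $N=q\pm1$, let $\Sigma_N$ be the sum of $D_dX^s$ over representatives of the pairs $\{u,u^{-1}\}$ in $\mu_N\setminus\{1\}$.

We have $\delta(0)=0$, $\delta(1)=4$ and $\delta(b)\le2$ otherwise. Since $4+2(q-2)=2q$, the $2q$ points of $\F_q\cup L$ attain all these bounds for $b\in\F_q$. After the pair $\{0,1\}$ is removed, each element of $\F_q^*$ is therefore the value \eqref{param} of exactly one pair $\{z,z+1\}$. Hence
\begin{equation}\label{sum}
\Sigma_{q-1}+\Sigma_{q+1}=\sum_{y\in\F_q^*}y=0.
\end{equation}

By \eqref{expand} and the symmetry of $X^s$ under $u\mapsto u^{-1}$,
$$D_dX^s=\sum_{s'\preceq s}D_{s-2s'-d}.$$
This sum has an even number of terms. The sum of $D_\nu$ over the representatives is $\sum_{u\in\mu_N\setminus\{1\}}u^\nu$, which is $0$ if $N\mid\nu$ and $1$ otherwise. At most one $s'$ satisfies $N\mid s-2s'-d$. Thus $\Sigma_N=1$ if and only if
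$$-d\equiv2s'-s\pmod N\quad\text{for some }s'\preceq s.$$
For $N=q-1$ this holds with $s'=s$. By \eqref{sum} it also holds for $N=q+1$, with some $s'$. Then
$$-d\equiv s'+q(s-s')\pmod{q^2-1},$$
and the right-hand side has the same binary weight as $s$.
\end{proof}

\begin{prop}\label{prop6}
If $gh\equiv1\pmod{2^n-1}$ and $2\,\wt_n(g)\,\wt_n(h)\le n$, then $\wt_n(g)=1$.
\end{prop}
\begin{proof}
Let $G,H\subseteq\mathbb{Z}/n\mathbb{Z}$ be the positions of the ones of $g$ and $h$, and let $W=|G||H|$. Put a token at $a+b$ for each $(a,b)\in G\times H$. As long as two tokens share a position $p$, merge them into one token at $p+1$. The final configuration is a binary expansion of $gh$ modulo $2^n-1$, so it is a single token at $0$. There were $W-1$ mergers, and hence
$$G+H\subseteq\{0,-1,\dots,-(W-1)\}.$$
In particular, each of $G$ and $H$ lies in $W$ consecutive positions. So $g$ and $h$ are conjugate to odd positive integers $g',h'<2^W$. The product $g'h'$ is less than $2^n-1$ and congruent to a power of two. Therefore $g'h'=1$.
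\end{proof}

\begin{thm}\label{thm3}
Let $n=2^jm$ with $j\ge1$ and $m$ odd, and let $x^d$ be an optimal permutation of $\F_{2^n}$.

{\rm (1)} The algebraic degree of $x^d$ is at least $n-\max\{1,m-2\}$.

{\rm (2)} If $n\ge2(m-2)^2$, then $x^d$ is the inverse function, that is, $d\equiv-2^i\pmod{2^n-1}$ for some $i$. In particular this holds for all $n=2^j$ and all $n=3\cdot2^j$.
\end{thm}
\begin{proof}
(1) The algebraic degree is $\wt_n(d)=n-\wt_n(-d)$. The restriction of $x^d$ to any subfield of even degree is again an optimal permutation, so Proposition \ref{prop5} can be applied repeatedly. If $m=1$, it gives $\wt_n(-d)=\wt_2(-d)=1$. If $m\ge3$, it gives $\wt_n(-d)=\wt_m(-d)$. Here $x^d$ is not additive on $\F_{2^m}$, because $\delta(1)=4<2^m$. So $\wt_m(d)\ge2$ and $\wt_m(-d)\le m-2$.

(2) Let $dd'\equiv1\pmod{2^n-1}$. The permutation $x^{d'}$ has the same differential spectrum as $x^d$, so it is optimal too. By (1), both $-d$ and $-d'$ have weight at most $|m-2|$. Proposition \ref{prop6} now gives $\wt_n(-d)=1$.
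\end{proof}

\section{Concluding remarks}

We determined the APN power functions that extend $x^{2^k+1}$, or its compositional inverse, through a tower of quadratic extensions of $\F_{2^m}$, for $m\ge22$ and $3\le k\le m/2-3$. We also characterized the inverse function by its differential spectrum in infinitely many dimensions.

Two problems remain. First, if Dobbertin's conjecture fails for a power of two and $n$ is the least such, then by Theorem \ref{thm1} a counterexample restricts on $\F_{2^{n/2}}$ to a Kasami function (possibly $x^3$) or to $x^{2^{n/4-1}+1}$. Our method needs a short trace description of the set $\Delta$, and we have none for general Kasami functions. Second, Proposition \ref{prop5} reduces the uniqueness of the inverse function in all even dimensions to the case $n\equiv2\pmod4$, which we leave open.

\section*{Appendix A: Proof of Proposition \ref{prop1}}
\begin{proof}
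Fix $l$, and let $\lambda_i$ be the number of consecutive ones of $Z_i$ in positions $l,l+1,\dots$, read cyclically. Each $Z_i$ has at least two zero digits, so $\wt_m(2^l+Z_i)=1+w_i$, where $w_i=\wt_m(Z_i)-\lambda_i$. Thus
$$S_l=2^{-\wt_m(2^l-\sigma-1)}+\sum_{i=1}^{m-1}2^{-w_i}.$$

First let $\lfloor(m-1)/2\rfloor\le l<m$ and put $b=l-k$. Then $l\ge10$, $b\ge2$ and $m2^{-l}<0.022$. The first term of $S_l$ is $2^{1-l}$. We take the rows of \eqref{digits} in turn.

In the first row $w_i=i+\min\{i,b\}$. These terms sum to at most $\frac13+\frac23\,4^{-b}$.

In the second row $w_i=\min\{i,l\}$ for $i\ne b$, and these terms sum to at most $2^{-k}+(m-2k)2^{-l}$. The index $i=b$ occurs in this row only if $b>k$, which forces $b\ge6$. In that case $w_b=b-1$ if $l<m-1$, and $w_b=m-2k-2$ if $l=m-1$. So this term is at most $\frac1{16}$.

In the third row $w_i=t+\min\{b,\,m-2k+t\}$. These terms sum to at most $2^{1-b}$ if $b\le5$, and in general to at most $2^{1-b}+\frac43\,2^{-(m-2k)}\le2^{1-b}+\frac1{48}$.

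Altogether
$$S_l\le\frac13+\frac23\,4^{-b}+2^{1-b}+2^{-k}+m2^{-l}+\eta,$$
where $\eta=0$ for $b\le5$ and $\eta=\frac1{12}$ for $b\ge6$. Using $k\ge\max\{3,10-b\}$ we get
$$
\begin{array}{ll}
b=3:&S_l<0.594+0.008+0.022,\\
b=4,5:&S_l<0.461+0.032+0.022,\\
b\ge6:&S_l<0.365+0.125+0.022+0.084.
\end{array}
$$
Each bound is less than $2/3$, which proves (1).

Now let $m=2k+6$, so that $k\ge8$ and $k+2=\lfloor(m-1)/2\rfloor$. The same estimate gives
$$S_{k+3}<0.594+0.004+0.011<0.61,\qquad S_{k+2}<0.875+0.004+0.022<0.91.$$
Finally let $k-3\le l<k$, so that $l\ge5$. Then $\wt_m(2^l-\sigma-1)=m-k+l-1\ge5$. By \eqref{digits}, we have $w_i=i+\min\{i,l\}$ for $i<k$ and $w_k=l$. In the second row $w_i=l+i-k$, and in the third row $w_i\ge6+t$. Hence
$$S_l\le2^{-5}+\Big(\frac13+\frac23\,4^{-5}\Big)+2^{-5}+2^{-5}+2^{-5}<\frac12,$$
which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} C. Beierle and T. Beyne, A degree bound for planar functions, Combinatorial Theory 5(3) (2025); arXiv:2407.04570.

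\bibitem{BS} E. Biham and A. Shamir, Differential cryptanalysis of DES-like cryptosystems, J. Cryptology 4 (1991), 3--72.

\bibitem{BCC} C. Blondeau, A. Canteaut and P. Charpin, Differential properties of $x\mapsto x^{2^t-1}$, IEEE Trans. Inf. Theory 57 (2011); arXiv:1108.4753.

\bibitem{BCCDK} L. Budaghyan, M. Calderini, C. Carlet, D. Davidova and N. Kaleyski, On two fundamental problems on APN power functions, IEEE Trans. Inf. Theory 68 (2022); Cryptology ePrint 2020/1359.

\bibitem{C} C. Carlet, Boolean Functions for Cryptography and Coding Theory, Cambridge University Press, 2021.

\bibitem{CP} C. Carlet and S. Picek, On the exponents of APN power functions and Sidon sets, sum-free sets, and Dickson polynomials, Cryptology ePrint 2017/1179.

\bibitem{CH} K. Cheng and J. Hu, On the APN property of $x^{2^t-1}$ over $\F_{2^n}$, arXiv:2612.01066.

\bibitem{D} H. Dobbertin, Almost perfect nonlinear power functions on $GF(2^n)$: a new case for $n$ divisible by $5$, in: Finite Fields and Applications, Springer, 2001, 113--121.

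\bibitem{G} F. G\"olo\u{g}lu, A note on ``Differential properties of $x\mapsto x^{2^t-1}$'', IEEE Trans. Inf. Theory 58 (2012).

\bibitem{HM} F. Hernando and G. McGuire, Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions, J. Algebra 343 (2011), 78--92.

\bibitem{HL} X. Hou and T. Ly, Necessary conditions for reversed Dickson polynomials to be permutational, Finite Fields Appl. 16 (2010), 436--448.

\bibitem{HMSY} X. Hou, G. L. Mullen, J. A. Sellers and J. L. Yucas, Reversed Dickson polynomials over finite fields, Finite Fields Appl. 15 (2009), 748--773.

\bibitem{MM} C. J. Moreno and O. Moreno, Exponential sums and Goppa codes: I, Proc. Amer. Math. Soc. 111 (1991), 523--531.

\bibitem{N} K. Nyberg, Differentially uniform mappings for cryptography, EUROCRYPT '93, LNCS 765, Springer, 1994, 55--64.

\bibitem{TZJT} Z. Tu, X. Zeng, Y. Jiang and X. Tang, A class of APcN power functions over finite fields of even characteristic, arXiv:2107.06464.

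\end{thebibliography}

\end{document}
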